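\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\bt}{\triangleright}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{Stat}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Hyperelliptic components beyond the systole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boissy and Lanneau computed the least dilatation of an affine pseudo-Anosov map in each hyperelliptic component of Abelian differentials. We classify, in every genus, all such maps with dilatation at most $\sqrt{1+\sqrt2}$. This gives explicit polynomials for an initial segment of the length spectrum whose size is exponential in the genus. We also prove that the dilatations become dense in $[\sqrt2,\infty)$ as the genus grows, with a lower bound on the number of closed geodesics whose exponent is asymptotically sharp near $\sqrt2$.
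\end{abstract}
\maketitle

\section{Introduction}

Closed Teichm\"uller geodesics in a component of a stratum of Abelian differentials come from affine pseudo-Anosov maps, and their lengths are the logarithms of the dilatations. Farb~\cite[Problem 7.5]{Farb} asked for the shortest one.

For the hyperelliptic components, Boissy and Lanneau proved that every dilatation exceeds $\sqrt2$~\cite{BL12}, and then found the minimum in every genus~\cite{BL22}. They also found the second smallest dilatation in $\mathcal H^{hyp}(2g-2)$ for $g\ge9$, $g\not\equiv2 \bmod 3$, and counted the dilatations below $2$ in this component for $g\le10$. The recent preprint~\cite{Multi} gives an algorithm that lists small dilatations in a given stratum. We know of no further formula that is uniform in the genus.

In this paper we determine exponentially many terms of the spectrum. Put
$$\CC_{2g-1}=\mathcal H^{hyp}(2g-2),\qquad \CC_{2g}=\mathcal H^{hyp}(g-1,g-1),$$
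so that $\CC_m$ has complex dimension $m+1$. Let $\lambda_1(m)<\lambda_2(m)<\cdots$ be the dilatations of the orientation preserving affine pseudo-Anosov maps on surfaces of $\CC_m$. Two maps are in the same \emph{class} if one is conjugate to the other, or to its product with the hyperelliptic involution $\tau$. The conjugacy may reverse the orientation. Finally, set
$$R_m=X^{m+2}-2X^m-2X^2+1,\qquad \theta_*=\sqrt{1+\sqrt2}=1.5537\ldots$$

\begin{ThmA}
Let $m\not\equiv1\bmod 6$ and $2\le j\le \frac13\,2^{m/8}$. Then $\lambda_j(m)$ is the largest root of
$$
\begin{array}{ll}
R_m-2X^{m/2+1}-(j-1)(X^2-1)^2X^{m/2-1}&\text{if } m\equiv0\bmod4,\\[2pt]
X^{m+2}-2X^m-(j+3)(X^2-1)X^{m/2}+2X^2-1&\text{if } m\equiv2\bmod4,\\[2pt]
R_m-\big((j+4)X^2-2j-4\big)X^{2m/3}+\big((2j+4)X^2-j-4\big)X^{m/3}&\text{if } m\equiv3\bmod6,\\[2pt]
R_m-\big((j-2)X^2-2j+6\big)X^{\frac{2m+2}3}+\big((2j-6)X^2-j+2\big)X^{\frac{m-2}3}&\text{if } m\equiv5\bmod6.
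\end{array}
$$
Exactly one class has this dilatation.
\end{ThmA}

The minimum found in~\cite{BL22} is given by the first two lines with $j=1$ when $m$ is even, and by $R_m$ when $m$ is odd. The value $j=2$ is allowed in Theorem~A as soon as $g\ge11$.

In the remaining residue class the spectrum is indexed by fractions. Let $m=3f-2$ be odd. For coprime integers $c\ge0$ and $d\ge1$, define $a,b$ by $ad-bc=1$ and $1\le b\le d$. Put $A_2=c-a+1$, $A_1=2a+b-2c-1$, $A_0=c+d-2b+1$, and
$$Q_{c,d}=R_m-(A_2X^4+A_1X^2+A_0)X^{2f-2}-(A_0X^4+A_1X^2+A_2)X^{f-2}.$$

\begin{ThmB}
Let $m\equiv1\bmod6$ and $2\le S\le2^{m/15-1}$. The largest roots of the polynomials $Q_{c,d}$ with $c+d\le S$ form an initial segment of $\lambda_2(m),\lambda_3(m),\dots$. Among them, a smaller value of $c+d$ gives a smaller root. In particular $\lambda_2(m)$ and $\lambda_3(m)$ come from $Q_{0,1}$ and $Q_{1,1}$.
\end{ThmB}

Both theorems follow from a classification of all the classes with dilatation at most $\theta_*$, valid for every $m$ (Section~\ref{s:comb}). It also describes the spectrum on a larger scale. Let $N_m(\alpha,\beta)$ be the number of classes in $\CC_m$ with dilatation in $[\alpha,\beta]$.

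\begin{ThmC}\
\begin{enumerate}
\item For all $\sqrt2<\alpha<\beta$ we have $\displaystyle\liminf_{m\to\infty}\tfrac1m\log N_m(\alpha,\beta)\ge\log\beta$.
\item Let $\sqrt2<\beta\le\theta_*$ and $\delta=\log\beta/|\log(\beta^2-2)|$. For every $m$,
$$N_m(\sqrt2,\beta)\le m\,\beta^m\,(110/\delta)^{\delta m}.$$
\end{enumerate}
\end{ThmC}

Thus the limit set of the dilatations, as $m\to\infty$, is exactly $[\sqrt2,\infty)$. Since $\delta\to0$ as $\beta\downarrow\sqrt2$, the upper and lower growth rates of $N_m(\sqrt2,\beta)$ both tend to $\log\sqrt2$, although no dilatation is $\le\sqrt2$.

For fixed $m$ and $\beta\to\infty$, the number of closed geodesics has order $\beta^{m+1}/\log\beta$ by Eskin--Mirzakhani--Rafi~\cite{EMR} and Hamenst\"adt~\cite{Ham}; see also Bufetov~\cite{Buf}. Theorem~C says that in large genus this exponent is reached immediately above $\sqrt2$. It is natural to expect that $\frac1m\log N_m(\sqrt2,\beta)\to\log\beta$ for each fixed $\beta>\sqrt2$. We prove the lower bound in full, but the upper bound only for $\beta\le\theta_*$ and with the error $\delta\log(110/\delta)$.

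\section{Overall strategy}

We start from the representation of pseudo-Anosov maps by Rauzy paths given in~\cite{BL22}. These paths use $m+1$ letters. When the dilatation is small, most letters never win and act only as delays. Eliminating them leaves a word on $r$ letters and an $r\times r$ matrix depending on a parameter $\theta$. Theorems A and B need only $r\le3$, while Theorem~C uses large $r$. Throughout, we write $t=\theta^2$.

\subsection{Words}
The symbol $a\bt b$ denotes a Rauzy move with winner $a$ and loser $b$. For letters $a<j$, define sets of words recursively by
\begin{align*}
B[a,j]&=(a\bt j)\,T[a,j-1]^*\,(a\bt j-1)\cdots T[a,a+1]^*\,(a\bt a+1),\\
T[a,j]&=(j\bt a)\,B[a+1,j]^*\,(j\bt a+1)\cdots B[j-1,j]^*\,(j\bt j-1).
\end{align*}
A star denotes an arbitrary, possibly empty, concatenation. We call these words \emph{loops}, with winner $a$ and $j$ respectively. Put $\W_r=T[1,r]^*B[1,r]$ for $r\ge2$, and let $\W_1$ consist of the empty word.

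For $w\in\W_r$, let $U=U(w)$ be the product, from left to right, of the $r\times r$ matrices $I+E_{ab}$ over the moves $a\bt b$ of $w$. It sends final lengths to initial lengths. Its first row is $(1,\dots,1)$, since $1$ beats each other letter once and that letter does not play again. Put $u_j=\sum_{i\ge2}U_{ij}$.

\subsection{Combinatoric part}\label{s:comb}
Let $m=2k+r$ with $k,r\ge1$. For $1\le j\le r$, define $\sigma(j)\in\{1,\dots,r\}$ and an odd integer $\nu_j$ by
$$j+k=\sigma(j)+r(\nu_j-1)/2 .$$
Then $\sigma$ is a permutation and $\sum\nu_j=m$. Let $D_r$ be the least odd integer $\ge m/r$. Each $\nu_j$ equals $D_r$ or $D_r-2$, and $\nu_{j_0}=D_r$ for $j_0=\sigma^{-1}(1)$.

For $w\in\W_r$ and $\theta>\sqrt2$, consider the system
\begin{equation}\label{sys}
(t-2)y_1=\sum_{j=1}^r(2t-1+u_j)x_j,\qquad y_i=(Ux)_i\ \ (2\le i\le r),\qquad\text{where } x_j=\theta^{-\nu_j}y_{\sigma(j)}.
\end{equation}
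It has the form $y=M_w(\theta)y$ with $M_w(\theta)\ge0$. Call $w$ \emph{admissible} if $M_w(\theta)$ is irreducible. In that case the spectral radius of $M_w(\theta)$ decreases strictly from $\infty$ to $0$ as $\theta$ runs over $(\sqrt2,\infty)$. It equals $1$ at a unique point, denoted $\theta(w)$. We prove the following in Section~\ref{s:red}.

\begin{Stat}[Combinatoric Statement]
Let $m\ge3$. Each admissible word $w\in\W_r$, with $r\le m-2$ and $r\equiv m\bmod2$, defines a class in $\CC_m$ with dilatation $\theta(w)$. This gives a bijection between the admissible words with $\theta(w)\le\theta_*$ and the classes with dilatation at most $\theta_*$.
\end{Stat}

\subsection{Spectral part}
For $s\ge0$, let $\xi_{D,s}$ be the solution $\theta>\sqrt2$ of
$$(t-2)\theta^D=2t-1+s,\qquad\text{that is,}\qquad \theta^D=2+\frac{s+3}{t-2}.$$
It increases with $s$ and decreases with $D$. For a word $w$, put $u=u_{j_0}$ and $v=\max_{j\ne j_0}u_j$. The next estimates are proved in Appendix~\ref{a:roots}.

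\begin{Stat}[Spectral Statement]
Let $w\in\W_r$ be admissible and let $D=D_r$.
\begin{enumerate}
\item $\theta(w)\ge\xi_{D,u}$.
\item If $r\ge2$ and $\theta=\xi_{D,u+1}$ satisfies $\theta^{\min\nu_j}>v+u(2t-1+v)$, then $\theta(w)<\xi_{D,u+1}$.
\item If $\beta>\sqrt2$ and $\max u_j+3\le\beta^{D-2}(\beta^2-2)/(\beta^2-1)$, then $\theta(w)\le\beta$.
\item If $w'\in\W_r$, $U(w')\ge U(w)$ entrywise and $U(w')\ne U(w)$, then $\theta(w')>\theta(w)$.
\end{enumerate}
\end{Stat}

The words on at most three letters are computed in Appendix~\ref{a:mat}.

\begin{Proposition}\label{p:small}
For $m$ odd, the word of $\W_1$ has $\theta(w)=\xi_{m,0}$, the largest root of $R_m$. Moreover:
\begin{enumerate}
\item For $m$ even, the admissible words of $\W_2$ form a sequence $w_1,w_2,\dots$, where $w_i$ has $u=i$ and $v\le i+1$.
\item For $m\equiv3$ (resp.\ $5$) $\bmod\ 6$, the admissible words of $\W_3$ with $u\le1$ form a sequence $w_2,w_3,\dots$, where $w_i$ has $u=1$ and $v=i+2$ (resp.\ $v=i-1$).
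\item For $m\equiv1\bmod6$, all the words of $\W_3$ are admissible. They are indexed by the coprime pairs $c\ge0$, $d\ge1$, with $u=c+d\ge v$, and $\theta(w)$ is the largest root of $Q_{c,d}$.
\end{enumerate}
In (1) and (2), $U(w_i)$ increases with $i$, and $\theta(w_j)$ is the largest root of the polynomial of Theorem~A.
\end{Proposition}

\subsection{Proof of Theorems A and B}
Let $r_0\in\{2,3\}$ have the parity of $m$. Put $D=D_{r_0}$ and $D'=D_{r_0+2}$.

\begin{Lemma}\label{l:excl}
Suppose that $D>D'$, that $3\cdot2^{(D-D')/2}\ge s+3$, and that $\theta_*^D\ge2+(s+3)\theta_*^2$. Then $\xi_{D,s}\le\theta_*$. Every admissible word with $\theta(w)<\xi_{D,s}$ has either $r=1$, or $r=r_0$ and $u<s$.
\end{Lemma}
\begin{proof}
The first claim follows from $1/(\theta_*^2-2)=\theta_*^2$. At $\theta=\xi_{D',0}$ we have
$$\theta^D=\theta^{D-D'}\Big(2+\frac3{t-2}\Big)>2+\frac{s+3}{t-2},$$
so $\xi_{D',0}>\xi_{D,s}$. Since $D_r\le D'$ for $r>r_0$, part (1) of the Spectral Statement gives the second claim.
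\end{proof}

By the Combinatoric Statement, the classes with dilatation below such a $\xi_{D,s}$ correspond bijectively to these words. Note that $2t-1<4$ for $\theta\le\theta_*$. When $m$ is odd, the word with $r=1$ gives the least dilatation, because $\xi_{m,0}<\xi_{D,0}$.

\begin{proof}[Proof of Theorem A]
The hypothesis gives $2^{m/8}\ge3j$ and $m\ge21$. By part (4) of the Spectral Statement, $\theta(w_i)$ increases strictly with $i$. It therefore suffices to find $s$ satisfying Lemma~\ref{l:excl}, with $s=2$ if $m$ is odd, such that $\theta(w_j)<\xi_{D,s}$.

\emph{Case 1: $m$ is even.} Take $s=j+1$. We have $D\ge m/2$ and $D'\le m/4+3/2$. Hence $3\cdot2^{(D-D')/2}>5j\ge s+3$ and $\theta_*^D\ge9j^2\ge2+(s+3)\theta_*^2$, so the lemma applies. For $w_j$ we have
$$\theta^{\min\nu_i}\ge2^{m/4-1/2}>6j^2>j^2+6j+1\ge v+u(2t-1+v).$$
Part (2) of the Spectral Statement gives $\theta(w_j)<\xi_{D,j+1}$.

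\emph{Case 2: $m$ is odd.} We have $D'\le(m+8)/5<m/3\le D$, so $D-D'\ge2$. Also $D\ge7$ and $\theta_*^6=2+5\theta_*^2$. So the lemma applies with $s=2$. To use part (2) of the Spectral Statement, it is enough to check $\theta^{\min\nu_i}\ge2v+4$ at $\theta=\xi_{D,2}$.

If $m\equiv5\bmod6$, then $\theta^{\min\nu_i}\ge2^{(m-2)/6}>4j\ge2v+4$. If $m\equiv3\bmod6$, then $\theta^{\min\nu_i}=\theta^D=2+5/(t-2)>14$, and also $\theta^D\ge2^{m/6}>5j$. We conclude since $\max(14,5j)\ge2j+8=2v+4$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $D=f$, $\min\nu_i=f-2$ and $2^{m/15}\ge2S$. We have $D-D'\ge(2m-14)/15$, so $3\cdot2^{(D-D')/2}>4S\ge S+4$. Also $\theta_*^D\ge2^{(m+2)/6}>7S^{5/2}\ge2+(S+4)\theta_*^2$. Thus Lemma~\ref{l:excl} applies with $s=S+1$.

Consider a word with $u=c+d\le S$. At $\theta=\xi_{D,u+1}$,
$$\theta^{f-2}\ge2^{(m-4)/6}>3S^{5/2}>S(S+5)\ge v+u(2t-1+v).$$
Hence $\xi_{D,u}\le\theta(w)<\xi_{D,u+1}$, and the theorem follows.
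\end{proof}

\section{Rauzy--Veech induction and pseudo-Anosov maps}

\subsection{The hyperelliptic diagram}
The central permutation on an ordered alphabet has increasing top row and decreasing bottom row. Its Rauzy diagram is a tree of cycles, each with a constant winner (Rauzy~\cite{Rau}; see also \cite[\S\S2.1--2.2]{AMY}).

At every vertex the last letters $a$ (bottom) and $j$ (top) satisfy $a<j$. The two moves are $a\bt j$ (bottom type) and $j\bt a$ (top type). A cycle that leaves this vertex away from the centre reads $a\bt j,\dots,a\bt a+1$ or $j\bt a,\dots,j\bt j-1$. The paths that start along it and stop at their first return are therefore the loops of $B[a,j]$ or of $T[a,j]$.

\subsection{Central paths}
Let $m=2k+r$ with $k,r\ge1$, and put $K=k+r$. Name the $m+1$ letters $1^\circ<\dots<k^\circ<1<\dots<K<\infty$. After $k$ top moves from the centre we reach
$$\pi=\begin{pmatrix}1^\circ\ \cdots\ k^\circ\ \ 1\ \cdots\ K\ \ \infty\\ \infty\ \ k^\circ\ \cdots\ 1^\circ\ \ K\ \cdots\ 1\end{pmatrix}.$$
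Make $r$ more top moves, then exchange the two rows and reverse them. The result is $\pi$ again, after the renaming
\begin{equation}\label{ren}
i^\circ\mapsto i,\qquad r+i\mapsto i^\circ\quad(i\le k),\qquad i\mapsto k+i\quad(i\le r),\qquad\infty\mapsto\infty .
\end{equation}
A \emph{central path} is a path between these two vertices that avoids the centre and starts with a bottom move. In other words, it is a word of
$$B[1,\infty]\,B[1,\infty]^*\,(\infty\bt1)\,B[2,\infty]^*\cdots(\infty\bt r)\,B[r+1,\infty]^* .$$
Its matrix $V(\gamma)$ is the Rauzy--Veech matrix with columns renamed by \eqref{ren}. So $V(\gamma)\ell=\theta\ell$ means that the final length of each letter is $\theta^{-1}$ times the initial length of its image under \eqref{ren}.

We use the following results of Boissy and Lanneau \cite[\S3.2, Propositions 4.1, 4.4, 4.5, Theorem 5.1, Proposition 6.1]{BL22}. The last two parts rest on~\cite{BL12}.

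\begin{Theorem}[Boissy--Lanneau]\label{t:BL}\
\begin{enumerate}
\item Let $\gamma$ be a central path with $V(\gamma)$ primitive, and let $\theta,\ell$ be its Perron eigenvalue and eigenvector. There are a surface in $\CC_m$, an affine map $\phi$ with derivative $\operatorname{diag}(-\theta^{-1},-\theta)$, and a horizontal segment $I$ through a regular fixed point $P$ of $\phi$, with the following properties. The first return map of the vertical flow to $I$ is the interval exchange $(\pi,\ell)$. Induction along $\gamma$ shortens $I$ on the right to $\phi(I)$. The vertical leaf through each end of $I$ reaches a singularity, in one of its two directions, before meeting $I$.
\item Every class in $\CC_m$ with dilatation less than $2$ contains such a map.
\item If $\theta<2$, then $\phi$ has exactly two regular fixed points, and $\tau$ exchanges them.
\end{enumerate}
\end{Theorem}

With $P$ as origin, $I$ has the form $(-c/\theta,c)$. We call $c$ its \emph{long end}. A conjugacy between two maps as in (1) is affine with diagonal derivative. So when several paths give the same class, their segments can be carried to a single surface. A path is recovered from its segment and from the vertical direction in which the return map is taken.

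\section{Reducing to a small number of letters}\label{s:red}

Let $\gamma$ be a central path with primitive matrix. For $1\le i\le K$, let $y_i$ and $x_i$ be the initial and final lengths of the letter $i$ given by the Perron vector. Let $z$ be the initial length of $\infty$; its final length is $z/\theta$. The letters $i^\circ$ do not play. By \eqref{ren}, the letter $i^\circ$ has length $y_i/\theta$, and
\begin{equation}\label{close}
x_i=y_{k+i}/\theta\quad(i\le r),\qquad x_{r+i}=y_i/t\quad(i\le k).
\end{equation}
Put $Y=y_1+\dots+y_K$ and $\bar x=x_1+\dots+x_r$. Then
\begin{equation}\label{tail}
\sum_{i>r}x_i=\frac Yt-\frac{\bar x}\theta,\qquad\text{hence}\qquad y_1\le Y\Big(1-\frac1t\Big)+\frac{\bar x}\theta .
\end{equation}
For $w\in\W_r$, define the central path
$$\gamma_w=(1\bt\infty)(1\bt K)\cdots(1\bt r+1)\ w\ (\infty\bt1)\cdots(\infty\bt r).$$

\subsection{Paths with small dilatation}

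\begin{Proposition}\label{p:form}
If $\theta\le\theta_*$, then $\gamma=\gamma_w$ for some $w\in\W_r$.
\end{Proposition}
\begin{proof}
Let $E=\sum_{i\le K}(y_i-x_i)$. By \eqref{tail}, $E<Y(1-1/t)$. Each move won by one of $1,\dots,K$ contributes to $E$ the current length of its loser, which is at least the final length of that loser.

Since $\infty$ beats $1,\dots,r$, we have $z-z/\theta\ge\bar x$. Therefore
$$\varrho:=\frac z\theta+\sum_{i>r}x_i\ \ge\ \frac Yt+\frac{\bar x}{\theta(\theta-1)}.$$
In a loop of $B[i,\infty]$ with $i\le r$, the moves won by $i$ contribute at least $\varrho$. The first loop of $\gamma$ is of this kind with $i=1$, so $y_1>\varrho>Y/t$.

Suppose that $\gamma$ is not of the form $\gamma_w$. In each of the three possible cases we find a further contribution larger than $Y/t^2$.
\begin{itemize}
\item There is a second loop of some $B[i,\infty]$ with $i\le r$. It contributes at least $\varrho$.
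\item There is a loop of $B[r+1,\infty]$. It contributes at least $\varrho-x_{r+1}=\varrho-y_1/t$. By \eqref{tail}, this is at least $Y/t^2+\bar x\big(\frac1{\theta(\theta-1)}-\frac1{\theta^3}\big)>Y/t^2$.
\item The first loop contains a loop of $T[1,j]$ with $j>r$. When $j$ beats $1$, the letter $1$ has yet to beat $r+1$. So this move contributes more than $x_{r+1}=y_1/t>Y/t^2$.
\end{itemize}
Thus $1-1/t>1/t+1/t^2$, which means $t>1+\sqrt2$.
\end{proof}

The constant in this proposition is optimal. For odd $m$, the path $\gamma_{n,K_n,L_n}$ of~\cite{BL22} (with $n=m+1$) is not of the form $\gamma_w$. Its dilatation is the largest root of $R_m-X^{m-2}-X^4$, which tends to $\theta_*$.

\subsection{Eliminating the delays}

\begin{Proposition}\label{p:elim}
The matrix $V(\gamma_w)$ is primitive if and only if $w$ is admissible. Its Perron eigenvalue is then $\theta(w)$.
\end{Proposition}
\begin{proof}
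Consider the directed graph of $V(\gamma_w)$. It has a loop at $\infty$, so primitivity is equivalent to irreducibility. The letters $i^\circ$ and $r+i$ never win, so their only outgoing edges are $i^\circ\to i$ and $r+i\to i^\circ$. Following these edges from $k+j$, with $j\le r$, we first enter $\{1,\dots,r\}$ at $\sigma(j)$.

The letter $1$ beats all of $2,\dots,K,\infty$, so it reaches every vertex. The letter $\infty$ reaches every $\sigma(j)$. For $2\le i\le r$, the edges from $i$ go to the vertices $k+j$ with $U_{ij}>0$. Hence $V(\gamma_w)$ is irreducible exactly when each of $2,\dots,r$ reaches $1$ in the graph of $M_w$. As the first row of $M_w$ is positive, this is admissibility.

Now take the Perron vector. For $i>r$ we have $y_i=x_i=y_{i-r}/t$, so \eqref{close} gives $x_j=\theta^{-\nu_j}y_{\sigma(j)}$ for $j\le r$. Clearly $y_i=(Ux)_i$ for $2\le i\le r$. Put $Y'=\sum_{i>r}y_i$. The shape of $\gamma_w$ and \eqref{tail} give
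\begin{equation}\label{three}
z=\frac{\theta\bar x}{\theta-1},\qquad y_1=\bar x+z+Y',\qquad(t-1)Y'=y_1+\dots+y_r-\theta\bar x .
\end{equation}
Eliminating $z$ and $Y'$ yields
\begin{equation}\label{first}
(t-2)y_1=(2t-1)\bar x+y_2+\dots+y_r .
\end{equation}
So $t>2$, and $(y_1,\dots,y_r)$ is a positive solution of \eqref{sys}. Therefore $\theta=\theta(w)$.
\end{proof}

\subsection{Uniqueness}

\begin{Proposition}\label{p:uniq}
Distinct admissible words with $\theta(w)\le\theta_*$ give distinct classes.
\end{Proposition}
\begin{proof}
We first describe the return map $F$ to the segment $I=(-c/\theta,c)$ of $\gamma_w$. Put $\kappa=\bar x/(t-1)$. Then $z=(t+\theta)\kappa$, and adding all the lengths gives $c=Y+\theta\kappa$. The intervals and their images are located as follows.
$$
\begin{array}{c|cccc}
\text{letters}&1^\circ,\dots,k^\circ&1&2,\dots,K&\infty\\ \hline
\text{intervals}&(-c/\theta,\,-t\kappa)&(-t\kappa,\,y_1-t\kappa)&(y_1-t\kappa,\,c-z)&(c-z,\,c)\\
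\text{images}&(-c/\theta+z,\,\theta\kappa)&(c-y_1,\,c)&(\theta\kappa,\,c-y_1)&(-c/\theta,\,-c/\theta+z)
\end{array}
$$
As $\theta_*$ is less than the golden ratio, $Y(1-1/t)<Y/\theta<c/\theta$. By \eqref{tail} and \eqref{three}, we have $y_1-\bar x<Y(1-1/t)$ and $y_1>Y/t+z$. Hence
\begin{equation}\label{ineq}
z<y_1-\bar x<c/\theta,\qquad y_1-t\kappa<c/\theta,\qquad c-y_1+t\kappa<c/\theta .
\end{equation}
By the last inequality, each $\zeta\in I$ in a neighbourhood of $[c/\theta,c)$ is interior to the image of the letter $1$, and
\begin{equation}\label{down}
F^{-1}(\zeta)=\zeta-(c-y_1+t\kappa)\in(0,\zeta).
\end{equation}
By the first inequality, $F(\zeta)<0$ for $\zeta$ close to $c$. So $I$ has the following property.
\begin{itemize}
\item[$(*)$] Points close to the long end first return on the opposite side of $P$ when they flow upwards, and on the same side when they flow downwards.
\end{itemize}

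Suppose that $w'$ gives the same class, and carry its segment $I'$ to the surface of $w$. The vertical direction may get reversed. By Theorem~\ref{t:BL}(3), after applying $\tau$ we may assume that $I'$ passes through $P$. After applying a power of $\phi$, we have $I'=(-c'/\theta,c')$ with $c/t<c'\le c$.

If $c'=c$, then $(*)$ shows that the two vertical directions agree, so $w=w'$. If $c'<c/\theta$, we replace the pair $(I,I')$ by $(I',\phi^2(I))$. It remains to rule out $c/\theta\le c'<c$.

\emph{Case 1: $c'\le c-z$.} A generic $\zeta$ just below $c'$ lies in the interval of one of $2,\dots,K$. So $F(\zeta)\in(\theta\kappa,c-y_1)\subset(0,\zeta)$. With \eqref{down}, this shows that both first returns of $\zeta$ to $I'$ are positive. This contradicts $(*)$ for $I'$.

\emph{Case 2: $c'>c-z$.} By \eqref{down}, the downward leaf from $c'$ enters $I'$ before meeting a singularity. The point $c'$ is interior to the interval of $\infty$, so the upward leaf reaches $F(c')<0$. If $F(c')\notin I'$, then $F(c')\le-c'/\theta<-c/\theta+z/\theta$. Since $y_1>z$, the point $F(c')$ is then interior to the interval of $1^\circ$. The image of that interval is $(\theta\kappa-y_1/\theta,\theta\kappa)$, which lies in $I'$ by \eqref{ineq}. So the upward leaf also enters $I'$ before meeting a singularity. This contradicts Theorem~\ref{t:BL}(1) for $I'$.
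\end{proof}

Theorem~\ref{t:BL} and Propositions \ref{p:form}--\ref{p:uniq} prove the Combinatoric Statement.

\section{Counting}

We write $\|A\|$ for the largest column sum of a nonnegative matrix $A$.

\subsection{The lower bound}
Above $\theta_*$, a crude substitute for Proposition~\ref{p:uniq} is enough.

\begin{Lemma}\label{l:mult}
A class with dilatation $\theta$ comes from at most $Cm^2\theta H^2$ admissible words with $\|U\|\le H$. Here $C$ is an absolute constant.
\end{Lemma}
\begin{proof}
Carry all the segments to one surface. The map $\phi$ fixes no separatrix, so all its fixed points have index $1$. By the Lefschetz formula there are at most $2+2g\theta$ of them.

Fix one of them, $P$, and one of the segments $I=(-c/\theta,c)$ through it, with path $\gamma_w$. After applying a power of $\phi$, any other segment through $P$ is $(-c'/\theta,c')$ with $c/t<c'\le c$. It contains $J=\phi^2(I)$, and $c'$ determines its word up to two choices. By Theorem~\ref{t:BL}(1), one of the $2m$ vertical separatrices reaches $c'$ before it enters $J$.

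The return times to $J$, counted in visits to $I$, are the column sums of $V(\gamma_w)^2$. Moreover $\|V(\gamma_w)\|\le H+2$. So a generic vertical segment avoiding $J$ meets $I$ only $O(H^2)$ times. The same holds for an initial piece of a separatrix avoiding $J$: cut it at the two ends of $J$, and approximate the pieces by generic segments. This leaves $O(mH^2)$ possible values of $c'$.
\end{proof}

The next lemma is a weak form of the classical count of Rauzy loops (compare~\cite{Buf}).

\begin{Lemma}\label{l:many}
Fix $s\ge2$. There is $C_0$ such that, for arbitrarily large $Z$, the hyperelliptic diagram on $s$ letters contains a set $\mathcal F$ of at least $Z^{s-3}$ closed paths at the centre with the following properties. They have the same length and end with a top move. Their matrices are positive, with all column sums in $[Z/C_0,Z]$.
\end{Lemma}
\begin{proof}
Fix a closed path $\gamma_0$ at the centre that has a positive matrix and ends with a top move. Let $\mathcal L$ be the set of closed paths at the centre that end with $\gamma_0$. The matrix $A$ of a path in $\mathcal L$ is positive, and its column sums are comparable within a constant depending only on $\gamma_0$.

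The proportion of the simplex of length vectors that follows a given path is the inverse of the product of its column sums. On $\mathcal L$ this is $O(\|A\|^{-s})$. The Rauzy--Veech renormalization is conservative and ergodic~\cite{Vee}, so almost every length vector follows infinitely many paths of $\mathcal L$. By the Borel--Cantelli lemma, $\sum_{\mathcal L}\|A\|^{-s}=\infty$.

Hence, for infinitely many powers $Z$ of $2$, at least $Z^{s-1}$ paths of $\mathcal L$ have $Z/2<\|A\|\le Z$. Each has length at most $sZ$. We keep the most frequent length.
\end{proof}

\begin{proof}[Proof of Theorem C(1)]
Fix $r\ge7$ and let $m\to\infty$ with $m\equiv r\bmod2$. Apply Lemma~\ref{l:many} to the $r-1$ letters $2,\dots,r$. Choose $Z$ so large that $\log(Z/C_0)/\log Z>\log\alpha/\log\beta$.

A concatenation of $q\ge2$ paths of $\mathcal F$ is a word of $(B[2,r]^*T[2,r])^*$. Let $A=A_1\cdots A_q$ be its matrix. We have $T[1,r]=(r\bt1)B[2,r]^*T[2,r]$. So inserting $r\bt1$ before each factor and appending $(1\bt r)\cdots(1\bt2)$ gives a word $w\in\W_r$. This produces at least $Z^{q(r-4)}$ distinct words.

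Delete the first row of $U(w)$. What remains is a first column $\mathbf a$, followed by the columns of $A$, each increased by $\mathbf a$. Each move $r\bt1$ adds the current last column to $\mathbf a$. It is followed, in the same factor, by a move $r\bt2$. So $\mathbf a$ is at most the first column of $A$, and at least the last column of $A_1\cdots A_{q-1}$. Thus $U(w)$ is positive, $w$ is admissible, and
$$(Z/C_0)^{q-1}\le u_j\le2Z^q\qquad(1\le j\le r).$$

Let $q$ be the largest integer with $2Z^q+3\le\beta^{D_r-2}(\beta^2-2)/(\beta^2-1)$. Then $Z^q$ is comparable to $\beta^{m/r}$, with constants independent of $m$. By the choice of $Z$, we have $u\ge(\alpha^2-2)\alpha^{D_r}$ for large $m$. Parts (1) and (3) of the Spectral Statement give $\alpha\le\theta(w)\le\beta$.

By Lemma~\ref{l:mult} with $H=3Z^q$, these words give at least a constant times $Z^{q(r-6)}/m^2$ classes. The lower limit along this parity of $m$ is therefore at least $(1-6/r)\log\beta$. Let $r\to\infty$ in each parity.
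\end{proof}

\subsection{The upper bound}
We use Kerckhoff's idea~\cite{Ker} of reading weights on the letters as transition probabilities. The following lemma shows that few choices of weights are needed.

\begin{Lemma}\label{l:tv}
Let $w\in\W_r$ with $r\ge2$, and let $1=a_1<\dots<a_l$ be the letters that win in $w$. Let $h$ be a positive row vector, $h'=hU$, and $G=\sum_j\log(h'_j/h_j)$. Then
$$\sum_{i<l}|\log h_{a_{i+1}}-\log h_{a_i}|\le4G.$$
\end{Lemma}
\begin{proof}
Fix $\Lambda>0$. Call a winner $a$ \emph{high} if $h_a>\Lambda$, and \emph{crossing} if $h_a\le\Lambda<h'_a$. If $a$ beats $b$, then $h'_b>h_a$. Consider a maximal run of consecutive high letters in the list $a_1,\dots,a_l$, other than the whole list. We claim that one of its neighbours in the list is crossing.

If the run contains $1$, this holds because $1$ beats every other letter. Otherwise, let $a$ be the first letter of the run to win. This win opens a loop of $T[b,a]$ or of $B[a,b]$. Here $b$ is either $1$ or the winner of the enclosing loop, which has already won. So $b$ is a winner outside the run. During this loop, $a$ beats $b$ and every letter between them. In particular it beats a neighbour of the run, which proves the claim.

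A letter is a neighbour of at most two runs, and a run has two ends. So the number of $i$ such that exactly one of $a_i,a_{i+1}$ is high is at most four times the number of crossing letters. Integrate this inequality against $d\Lambda/\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem C(2)]
By the Combinatoric Statement, we must count the admissible words with $\theta(w)\le\beta$. For such a word, $\xi_{D_r,0}\le\beta$ and $D_r<m/r+2$. Hence $(\beta^2-2)\beta^{m/r}>1$, that is, $r<\delta m$. Note that $\delta\le1/2$.

Fix $r\ge2$. Let $h$ be a left Perron vector of $M_w(\theta)$ at $\theta=\theta(w)$. Since $2t-1>t-2$, we have $M_w(\theta)_{i,\sigma(j)}\ge U_{ij}\theta^{-\nu_j}$ for all $i,j$. Therefore $(hU)_j\le\theta^{\nu_j}h_{\sigma(j)}$, and $G\le m\log\beta$.

Round each $h_j$ down to a power $\tilde h_j$ of $2$. The \emph{type} of $w$ consists of its set of winners and the restriction of $\tilde h$ to this set, up to scale. By Lemma~\ref{l:tv}, the increments of $\log_2\tilde h$ along the winners have absolute values summing to at most $4G/\log2+r\le4m$. So the number of types is at most
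$$2^r\cdot2^r\binom{4m+r}{r}\le(20e\,m/r)^r .$$

Given a type, run a random path from the centre of the diagram on $r$ letters, with initial weights $\tilde h$. Suppose the last letters are $a$ and $b$. If one of them is not a prescribed winner, it loses. Otherwise choose $a\bt b$ with probability $\tilde h_b/(\tilde h_a+\tilde h_b)$, and add the weight of the winner to that of the loser. The probabilities telescope, so a word $w$ of this type is followed with probability
$$\prod_{i}\frac{\tilde h_{a_i}}{(\tilde hU)_{a_i}}\ge2^{-r}e^{-G}\ge2^{-r}\beta^{-m}.$$
Each word of $\W_r$ stops at the first occurrence of $1\bt2$, so these events are disjoint. Hence each type contains at most $2^r\beta^m$ words.

In total, $\W_r$ contributes at most $\beta^m(110m/r)^r$ words, and this also holds for $r=1$. The bound increases with $r$. Summing over $r<\delta m$ proves the theorem.
\end{proof}

\appendix

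\section{Matrix computations}\label{a:mat}

We prove Proposition~\ref{p:small}. Put $p=2t-1$. For admissible $w$, the polynomial
$$\Delta_w(\theta)=(t-2)\theta^m\det(I-M_w(\theta))$$
vanishes at $\theta(w)$. It has no larger root, because beyond $\theta(w)$ the spectral radius of $M_w$ is less than $1$. Up to sign, $\Delta_w$ is the determinant of \eqref{sys} in the unknowns $x_j$. By a row operation, we may replace the first equation by \eqref{first}. For $r=1$ we get $(t-2)\theta^m-p=R_m(\theta)$.

\subsection{Two letters}
The words are $(2\bt1)^N(1\bt2)$ with $N\ge0$, and the second row of $U$ is $(N,N+1)$. Put $Z=\theta^{m/2}$.

If $m\equiv2\bmod4$, then $\sigma$ is the identity and $y_i=Zx_i$. The word is admissible if and only if $N\ge1$. We have $u=N$, $v=N+1$, and
$$\Delta_w=\big((t-2)Z-p\big)(Z-N-1)-N(p+Z)=(t-2)Z^2-(N+3)(t-1)Z+p .$$

If $m\equiv0\bmod4$, then $y_1=\theta Zx_2$ and $y_2=Zx_1/\theta$. Every word is admissible. We have $u=N+1$, $v=N$, and
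\begin{align*}
\Delta_w&=\big((t-2)\theta Z-p\big)(Z/\theta-N)-(N+1)(p+Z/\theta)\\
&=(t-2)Z^2-\big(N(t-1)^2+2t\big)Z/\theta-p .
\end{align*}
With $j=u$, these are the first two polynomials of Theorem~A.

\subsection{Three letters}

\begin{Lemma}
The words of $\W_3$ correspond bijectively to the nonnegative matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with $1\le b\le d$. The second row of $U$ is $(a-1,\,a+b-1,\,b-1)$, and $(u_1,u_2,u_3)=(c,\,c+d,\,d)$.
\end{Lemma}
\begin{proof}
A word is a product of loops $(3\bt1)(2\bt3)^n(3\bt2)$, followed by $(1\bt3)(2\bt1)^N(1\bt2)$. Undo these loops one at a time, starting from the final lengths $x$, and follow the pair $(l_1+l_2,\,l_2+l_3)$, where $l$ is the current length vector.

Let $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Undoing the last loop multiplies the pair by $RL^N$ and makes $l_1=\bar x$. Undoing any other loop multiplies the pair by $LR^n$ and leaves $l_1$ unchanged. For the product matrix we obtain
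$$\bar x+(Ux)_2=a(x_1+x_2)+b(x_2+x_3),\qquad(Ux)_2+(Ux)_3=c(x_1+x_2)+d(x_2+x_3).$$
This gives the formulas.

The matrices $L,R$ freely generate the monoid of nonnegative matrices in $\mathrm{SL}_2(\Z)$. The products above are the $RL^N$ and the words that begin with $L$ and contain $R$, each obtained once. These are exactly the matrices with $1\le b\le d$.
\end{proof}

\emph{The case $m\equiv3\bmod6$.} Here $\sigma$ is the identity, $u=c$, and $y_i=Zx_i$ with $Z=\theta^{m/3}$. Suppose $c\le1$. If $d=1$, the third row of $U$ is $(0,0,1)$ and the word is not admissible. Otherwise the matrix is $\left(\begin{smallmatrix}1&j\\1&j+1\end{smallmatrix}\right)$, and the last two rows of $U$ are $(0,j,j-1)$ and $(1,2,2)$. This word is admissible if and only if $j\ge2$. Then $v=j+2$ and
$$\Delta_w=\big((t-2)Z-p\big)\big(Z^2-(j+2)Z+2\big)-(p+Z)(Z-1).$$
This expands to the third polynomial of Theorem~A.

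\emph{The case $m\equiv5\bmod6$.} With $Z=\theta^{(m-2)/3}$ we have $y_1=tZx_3$, $y_2=Zx_1$, $y_3=Zx_2$, and $u=d$. As $\sigma$ is a cycle and $U$ has positive diagonal, every word is admissible. The matrices with $d=1$ are $\left(\begin{smallmatrix}j-1&1\\j-2&1\end{smallmatrix}\right)$ with $j\ge2$. The last two rows of $U$ are $(j-2,j-1,0)$ and $(0,0,1)$. So $v=j-1$ and
$$\Delta_w=\big(t(t-2)Z-p\big)Z(Z-j+2)-(p+Z)(Z+1).$$
This expands to the fourth polynomial of Theorem~A.

\emph{The case $m\equiv1\bmod6$.} With $Z=\theta^f$ we have $y_1=Zx_2$, $y_2=Zx_3$, $y_3=Zx_1/t$. Again every word is admissible, and $u=c+d\ge v$. The coprime pair $(c,d)$ determines $a$ and $b$. We have
$$\Delta_w=\det\begin{pmatrix}-p-Z/t&(t-2)Z-p&-p-Z\\1-a&1-a-b&Z+1-b\\Z/t-c&-c-d&Z-d\end{pmatrix}.$$
Subtracting the outer columns from the middle one removes $a,b,c,d$ from it. Expanding and using $ad-bc=1$, we get
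$$\Delta_w=\frac{(t-2)Z^3-(A_2t^2+A_1t+A_0)Z^2-(A_0t^2+A_1t+A_2)Z}{t}-p=Q_{c,d}(\theta).$$
This completes the proof of Proposition~\ref{p:small}. \qed

\section{Comparing roots}\label{a:roots}

We prove the Spectral Statement. Put $p=2t-1$.

(1) At $\theta=\theta(w)$, the system \eqref{sys} has a positive solution. Its first equation gives $(t-2)y_1\ge(p+u)x_{j_0}=(p+u)\theta^{-D}y_1$. Hence $\theta\ge\xi_{D,u}$.

(2) Let $\theta=\xi_{D,u+1}$ and $Z=\theta^{\min\nu_j}$. For $y\ge0$, put $\Phi(y)=(y_1,\,y_2+\dots+y_r)^{T}$. Since $(t-2)\theta^D=p+u+1$,
$$\Phi(M_w(\theta)y)\le\begin{pmatrix}\dfrac{p+u}{p+u+1}&\dfrac{p+v}{(t-2)Z}\\[10pt]u\,\theta^{-D}&v/Z\end{pmatrix}\Phi(y).$$
This $2\times2$ matrix has spectral radius less than $1$ when $Z-v>u(p+v)$. Then $M_w(\theta)^n\to0$, so $\theta(w)<\theta$.

(3) At $\theta=\theta(w)$, add $t-2$ times the last $r-1$ equations of \eqref{sys} to the first one. This gives
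$$\sum_j(t-2)\theta^{\nu_j}x_j=\sum_j\big(p+(t-1)u_j\big)x_j .$$
As $p\le3(t-1)$, it follows that $\theta^{D-2}(t-2)/(t-1)\le\max u_j+3$. The left side increases with $\theta$, so $\theta\le\beta$.

(4) We have $M_{w'}(\theta)\ge M_w(\theta)$, the two matrices differ, and both are irreducible. By the Perron--Frobenius theorem, $M_{w'}(\theta(w))$ has spectral radius greater than $1$. Hence $\theta(w')>\theta(w)$. \qed

\begin{thebibliography}{AMY18}

\bibitem[AMY18]{AMY} A.~Avila, C.~Matheus and J.-C.~Yoccoz, \emph{Zorich conjecture for hyperelliptic Rauzy--Veech groups}, Math. Ann. \textbf{370} (2018), 785--809.

\bibitem[BL12]{BL12} C.~Boissy and E.~Lanneau, \emph{Pseudo-Anosov homeomorphisms on translation surfaces in hyperelliptic components have large entropy}, Geom. Funct. Anal. \textbf{22} (2012), 74--106.

\bibitem[BL22]{BL22} C.~Boissy and E.~Lanneau, \emph{Lengths spectrum of hyperelliptic components}, J. Eur. Math. Soc. \textbf{24} (2022), 1839--1892. Statement numbers refer to arXiv:1705.10379 (May 2017).

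\bibitem[Buf05]{Buf} A.~Bufetov, \emph{Logarithmic asymptotics for the number of periodic orbits of the Teichm\"uller flow on Veech's space of zippered rectangles}, arXiv:math/0511035.

\bibitem[EMR19]{EMR} A.~Eskin, M.~Mirzakhani and K.~Rafi, \emph{Counting closed geodesics in strata}, Invent. Math. \textbf{215} (2019), 535--607.

\bibitem[Far06]{Farb} B.~Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. \textbf{74} (2006), 11--55.

\bibitem[Ham13]{Ham} U.~Hamenst\"adt, \emph{Bowen's construction for the Teichm\"uller flow}, J. Mod. Dyn. \textbf{7} (2013), 489--526.

\bibitem[Ker85]{Ker} S.~Kerckhoff, \emph{Simplicial systems for interval exchange maps and measured foliations}, Ergodic Theory Dynam. Systems \textbf{5} (1985), 257--271.

\bibitem[Rau79]{Rau} G.~Rauzy, \emph{\'Echanges d'intervalles et transformations induites}, Acta Arith. \textbf{34} (1979), 315--328.

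\bibitem[RI26]{Multi} \emph{Rauzy induction on multi-intervals and pseudo-Anosov maps}, preprint, arXiv:2612.24147 (2026).

\bibitem[Vee82]{Vee} W.~Veech, \emph{Gauss measures for transformations on the space of interval exchange maps}, Ann. of Math. (2) \textbf{115} (1982), 201--242.

\end{thebibliography}
\end{document}
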